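\documentclass[12pt]{amsart}

\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Cantor and pure point spectrum for Basilica graphs]{A short proof of Cantor and pure point spectrum for graphs associated to the Basilica group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brzoska, George, Jarvis, Rogers and Teplyaev proved that the KNS spectral measure of the Basilica graphs has Cantor support. They also showed that on a generic blowup the Laplacian has this set as its spectrum and has a basis of finitely supported eigenfunctions, every eigenvalue being an endpoint of a gap. We give a short, self-contained proof by linear algebra. The known proofs study the long-term dynamics of a rational map in two variables. We stop the iteration when an eigenvalue first appears and apply one inequality for quadratic forms, which gives both the eigenspace and the adjacent gap at all later levels. A sine wave along a path then shows that the eigenvalue is not isolated.
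\end{abstract}
\maketitle

\section{Introduction}

The Basilica group was introduced by Grigorchuk and \.Zuk~\cite{GZ1}. It is the iterated monodromy group of $z^2-1$, see~\cite{Nek}, and its orbital Schreier graphs were classified by D'Angeli, Donno, Matter and Nagnibeda~\cite{DDMN}. In~\cite{GZ2} Grigorchuk and \.Zuk used Schur complements to express the spectra of its finite Schreier graphs through a rational map of the plane.

The structure of the spectrum was found by Brzoska, George, Jarvis, Rogers and Teplyaev~\cite{BGJRT}, who work with certain pieces $G_n$ of the Schreier graphs. Let $\Lambda$ be the set of all Dirichlet eigenvalues of all the $G_n$, and let $\Sigma$ be its closure. Their main theorem has three parts. First, the Kesten--von Neumann--Serre (KNS) spectral measure has $\Lambda$ as its set of atoms and $\Sigma$ as its support. Second, each point of $\Lambda$ has a gap on one side and is a limit of $\Lambda$ from the other, so $\Sigma$ is a Cantor set. Third, the Laplacian on a generic blowup has a basis of finitely supported eigenfunctions, its set of eigenvalues is $\Lambda$, and its spectrum is $\Sigma$.

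The proof in~\cite{BGJRT} derives recursions for three families of characteristic polynomials and factors one family by classifying the solutions of the eigenvalue equation case by case. It then finds a second recursion for the factors, and studies it by an escape criterion and by linearizing at poles. Ambrose, Dunham, Morris, Rogers and Teplyaev~\cite{ADMRT} build on these results to treat the finite Schreier graphs. Bedford, Dang, Grigorchuk and Lyubich~\cite{BDGL} recently gave another proof of the Cantor structure, constructing an invariant lamination for the Grigorchuk--\.Zuk map by means of cone fields and the Kobayashi metric. Their method yields further results, such as the positivity of the Lebesgue measure of $\Sigma$, which we do not address.

Our purpose is to prove all three parts directly, using no result from these papers. There are two new steps. Lemma~\ref{lem:key}, an estimate for a $2\times2$ block matrix that is uniform in the size of the graph, replaces both the classification of solutions and the escape argument. A test function in the proof of Theorem~\ref{thm:gaps} replaces the dynamical proof of accumulation, and also gives a rate.

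The sections have the following contents.
\begin{itemize}
\item Section~\ref{sec:graphs} defines the graphs, their Laplacians and their blowups.
\item Section~\ref{sec:schur} proves the estimate and reads off the eigenspaces and multiplicities of \cite[Theorems~3.11 and~3.13]{BGJRT}.
\item Section~\ref{sec:KNS} computes the KNS measure. This gives the first part, together with the approximation result \cite[Theorem~4.6]{BGJRT}.
\item Section~\ref{sec:cantor} proves the second part, which is \cite[Theorem~5.4 and Corollary~5.5]{BGJRT}.
\item Section~\ref{sec:pp} proves the third part and transfers it to orbital Schreier graphs, as in \cite[Theorem~6.4 and Corollaries~6.5 and~6.6]{BGJRT}.
\end{itemize}

Several ingredients are borrowed, although we prove what we need. The recursion in Section~\ref{sec:schur} is that of~\cite{GZ2} in other coordinates. The alternating eigenfunctions were found in~\cite{BGJRT}. The reflection argument in Section~\ref{sec:pp} is a shortened form of the one given there, which goes back to~\cite{MT,T}. Lemma~\ref{lem:key} is in the spirit of the standard energy estimates for saddle point matrices~\cite{BGL}. Related mechanisms are the opening of gaps by decoration~\cite{SA} and the description of flat bands by unsigned incidence matrices~\cite{KFSH}.

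\section{The graphs $G_n$, their Laplacians and their blowups}\label{sec:graphs}

\subsection{The replacement rule}
Our graphs are undirected, may have loops and multiple edges, and have every edge labelled $a$ or $b$. The replacement rule $\sigma$ keeps all the vertices of a graph and relabels each $b$-edge as an $a$-edge. It replaces each $a$-edge $xy$, where possibly $x=y$, by a new vertex which carries an $a$-loop and is joined by one $b$-edge to $x$ and by another to $y$. See Figure~\ref{fig:rule}.

Let $G_{-1}$ be a single $b$-edge and let $G_n=\sigma(G_{n-1})$, so that $G_0$ is a single $a$-edge. These are the graphs of \cite[Section~2.2]{BGJRT}. The two original vertices form the boundary of $G_n$, and the others form its interior $G_n^\circ$. Let $E_n$ be the set of $a$-edges of $G_n$ and put $N_n=|E_n|$. Three facts follow directly from the rule.

\begin{enumerate}[(G1)]
\item Each interior vertex meets two $a$-edges and two $b$-edges, a loop counting twice. Each boundary vertex meets one edge.
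\item The graph $G_{m+k}=\sigma^m(G_k)$ arises from $G_k$ by putting a copy of $G_m$ in place of each $a$-edge and a copy of $G_{m-1}$ in place of each $b$-edge. We call these copies \emph{cells}, and call a cell \emph{closed} if it replaces a loop.
\item Call a component of the subgraph formed by the $a$-edges an \emph{$a$-component}. For $k\geq2$, each $a$-component of $G_{k-2}$ becomes an $a$-component of $G_k$ of twice the length, and the remaining $a$-components of $G_k$ are the $N_{k-1}$ loops created at the last step. Hence the $a$-components of any $G_k$ are loops, cycles of even length and, if $k=2j$, one path of $2^j$ edges joining the boundary vertices.
\end{enumerate}

By (G2) with $k=1$, the graph $G_n$, $n\geq1$, consists of two cells $G_{n-2}$ joined in series at a vertex $u$ and a closed cell $G_{n-1}$ attached at $u$. Since $\sigma$ treats the two ends of an edge alike, $G_n$ has a reflection $\Phi_n$ exchanging its boundary vertices. It exchanges the two cells $G_{n-2}$, fixes $u$, and acts as $\Phi_{n-1}$ on the closed cell.

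\begin{figure}
\centering
\begin{tikzpicture}
\foreach \p in {(0,1.2),(1.5,1.2),(3.5,1.2),(5.5,1.2),(0,0),(1.5,0),(3.5,0),(4.5,0),(5.5,0),(8,0.8),(10,0.8),(12,0.8)}
  \fill \p circle (2.5pt);
\draw (0,1.2) -- node[above]{$b$} (1.5,1.2);
\draw[->] (2,1.2) -- (3,1.2);
\draw (3.5,1.2) -- node[above]{$a$} (5.5,1.2);
\draw (0,0) -- node[above]{$a$} (1.5,0);
\draw[->] (2,0) -- (3,0);
\draw (3.5,0) -- node[above]{$b$} (4.5,0) -- node[above]{$b$} (5.5,0);
\draw (4.5,0) .. controls (4,-0.8) and (5,-0.8) .. (4.5,0);
\node at (4.5,-0.85) {$a$};
\draw (8,0.8) -- node[above]{$G_{n-2}$} (10,0.8) -- node[above]{$G_{n-2}$} (12,0.8);
\draw (10,0.8) .. controls (9.1,-0.7) and (10.9,-0.7) .. (10,0.8);
\node at (10,1.1) {$u$};
\node at (10,-0.7) {$G_{n-1}$};
\end{tikzpicture}
\caption{The rule $\sigma$ (left) and the three cells of $G_n$ (right).}\label{fig:rule}
\end{figure}

\subsection{Laplacians and blowups}
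The Laplacian of a graph is $Lf(x)=\sum_y c_{xy}(f(x)-f(y))$, where $c_{xy}$ counts the edges between $x$ and $y$. It acts on real $\ell^2$ with counting measure. We write $L_n$ for the Laplacian of $G_n$. The Dirichlet Laplacian $\Delta_n$ is its principal submatrix indexed by $G_n^\circ$.

Let $\Lambda_m$ be the set of eigenvalues of $\Delta_m$ that are not eigenvalues of any $\Delta_n$ with $n<m$. Then $\Lambda=\bigcup_{m\geq1}\Lambda_m$ and $\Sigma=\overline\Lambda\subset[0,8]$. A \emph{gap} is an open interval disjoint from $\Lambda$, and hence from $\Sigma$.

\begin{definition}\label{def:blowup}
A \emph{blowup} $G_\infty$ is the direct limit of a sequence $G_{k_1}\to G_{k_2}\to\dotsm$ in which each graph is mapped onto one of the three cells of the next, so that $k_{i+1}-k_i\in\{1,2\}$. It is \emph{generic} if both differences occur infinitely often.
\end{definition}

This is the genericity hypothesis of \cite[Theorem~6.4]{BGJRT}. If $k_{i+1}-k_i=1$, then $G_{k_i}$ is a closed cell and all its vertices are interior to $G_{k_{i+1}}$. Thus the vertex set of a generic blowup is the increasing union of the sets $G_{k_i}^\circ$.

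\section{Schur complements for the spectrum of $G_n$}\label{sec:schur}

\subsection{The recursion}
Let $A_k$ and $B_k$ be the adjacency matrices on $G_k^\circ$ of the $a$-edges and the $b$-edges, with a loop contributing $2$. Define
\[
D_k:\ell^2(G_k^\circ)\to\ell^2(E_k),\qquad D_k\varphi(xy)=\varphi(x)+\varphi(y),
\]
where $\varphi$ is taken to be zero on the boundary. Note that $\ell^2(G_0^\circ)=\{0\}$. Identifying each new vertex with the edge it replaces, we have $G_{k+1}^\circ=E_k\sqcup G_k^\circ$. The rule $\sigma$ and (G1) then say that
\begin{equation}\label{eq:blocks}
A_{k+1}=\begin{pmatrix}2&0\\0&B_k\end{pmatrix},\qquad
B_{k+1}=\begin{pmatrix}0&D_k\\D_k^*&0\end{pmatrix},\qquad
D_k^*D_k=2+A_k.
\end{equation}
By (G1), each of $A_k$, $B_k$, $D_k$ has norm at most $2$, and $\Delta_k=4-A_k-B_k$.

For real $p,q,r$ put $H_k(p,q,r)=p-qB_k+r(2-A_k)$. Then $\Delta_n-\mu=H_n(2-\mu,1,1)$ and
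\begin{equation}\label{eq:H}
H_{k+1}(p,q,r)=\begin{pmatrix}p&-qD_k\\-qD_k^*&p+r(2-B_k)\end{pmatrix}.
\end{equation}
If $p\neq0$, the Schur complement of the upper left block is
\begin{equation}\label{eq:schur}
p+r(2-B_k)-\frac{q^2}p(2+A_k)=H_k\Bigl(p+2r-\frac{4q^2}p,\ r,\ \frac{q^2}p\Bigr).
\end{equation}
We therefore define rational functions of $\mu$ by $(p_1,q_1,r_1)=(2-\mu,1,1)$ and
\begin{equation}\label{eq:rec}
(p_{m+1},q_{m+1},r_{m+1})=\Bigl(p_m+2r_m-\frac{4q_m^2}{p_m},\ r_m,\ \frac{q_m^2}{p_m}\Bigr).
\end{equation}
In the coordinates $(2+p/r,\,q/r)$ this is the Grigorchuk--\.Zuk map. All we need to know about it is in the next lemma, where $U_m=\mathbb R\setminus(\Lambda_1\cup\dots\cup\Lambda_{m-1})$.

\begin{lemma}\label{lem:schur}
On $U_m$ the functions $p_m,q_m,r_m$ have no poles, $q_m$ and $r_m$ have no zeros, and
\begin{equation}\label{eq:kernels}
\dim\ker(\Delta_{m+k}-\mu)=\dim\ker H_{k+1}\bigl(p_m(\mu),q_m(\mu),r_m(\mu)\bigr)\qquad\text{for all }k\geq0.
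\end{equation}
Each $\lambda\in\Lambda_m$ is a simple eigenvalue of $\Delta_m$ and a simple zero of $p_m$.
\end{lemma}

\begin{proof}
The first assertion is clear for $m=1$. Assume it for $m$. Since $H_1(p,q,r)$ is the $1\times1$ matrix $(p)$, the case $k=0$ shows that the zeros of $p_m$ in $U_m$ are exactly the points of $\Lambda_m$, and that these are simple eigenvalues of $\Delta_m$. So $p_m\neq0$ on $U_{m+1}$. A Schur complement preserves the dimension of the kernel, and thus \eqref{eq:schur} and~\eqref{eq:rec} give the first assertion for $m+1$.

The same eliminations give $\det(\Delta_m-\mu)=p_m\prod_{j<m}p_j^{N_{m-j}}$ on $U_m$. The left side has a simple zero at $\lambda\in\Lambda_m$, because $\Delta_m$ is symmetric, and the product is finite and non-zero there. Hence $\lambda$ is a simple zero of $p_m$.
\end{proof}

\subsection{An estimate for small $p$}
Near a zero of $p_m$ we take no further Schur complements and examine~\eqref{eq:H} directly. The hypotheses of the following lemma do not involve $k$.

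\begin{lemma}\label{lem:key}
Suppose that $q,r\neq0$, that $pr\leq0$, and that $|p/r|+(p/q)^2<1$. Then for every $k\geq0$,
\[
\ker H_{k+1}(p,q,r)=\{(g,0):\ pg=0,\ D_k^*g=0\}.
\]
\end{lemma}

\begin{proof}
We first show that every $\varphi\in\ell^2(G_k^\circ)$ satisfies
\begin{equation}\label{eq:coercive}
\|\varphi\|^2\leq\langle(2-B_k)\varphi,\varphi\rangle+\|D_k\varphi\|^2.
\end{equation}
We may assume $k\geq1$. The right side is the quadratic form of
\[
4+A_k-B_k=\begin{pmatrix}6&-D_{k-1}\\-D_{k-1}^*&4+B_{k-1}\end{pmatrix}.
\]
If the two components of $\varphi$ have norms $s$ and $t$, this form is at least $6s^2-4st+2t^2=2s^2+t^2+(2s-t)^2$, which proves~\eqref{eq:coercive}.

By~\eqref{eq:H}, a vector $(g,\varphi)$ is in the kernel if and only if
\begin{equation}\label{eq:system}
pg=qD_k\varphi,\qquad qD_k^*g=p\varphi+r(2-B_k)\varphi.
\end{equation}
Pairing the first equation with $g$ and the second with $\varphi$, and using $pr\leq0$, we get
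\[
\langle(2-B_k)\varphi,\varphi\rangle=|p/r|\,\bigl(\|\varphi\|^2-\|g\|^2\bigr).
\]
The left side is non-negative, so either $p=0$ or $\|g\|\leq\|\varphi\|$. In both cases the first equation gives $\|D_k\varphi\|\leq|p/q|\,\|\varphi\|$. Now~\eqref{eq:coercive} yields
\[
\|\varphi\|^2\leq\bigl(|p/r|+(p/q)^2\bigr)\|\varphi\|^2.
\]
Hence $\varphi=0$, and~\eqref{eq:system} reduces to $pg=0$ and $D_k^*g=0$.
\end{proof}

\subsection{Localized eigenfunctions and multiplicities}
Fix $\lambda\in\Lambda_m$ and a corresponding eigenfunction $h$ of $\Delta_m$ with $\|h\|=1$. We have $h(u)\neq0$, since otherwise $h$ would restrict to a Dirichlet eigenfunction on a cell $G_{m-1}$ or $G_{m-2}$. As $\lambda$ is simple and $\Phi_m$ fixes $u$, it follows that $h\circ\Phi_m=h$. In particular $h$ takes the same value $c$ at the neighbors of the two boundary vertices, and $|c|\leq1$.

Using (G2), define an isometry $J:\ell^2(E_k)\to\ell^2(G_{m+k}^\circ)$ by letting $Jg$ equal $g(e)h$ on the cell that replaces the $a$-edge $e$, and zero off these cells. The eigenvalue equation holds for $Jg$ in the interior of every cell. At a vertex $x\in G_k^\circ$ the function $Jg$ vanishes, and its values at the other ends of the four edges at $x$ sum to $cD_k^*g(x)$. Thus
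\begin{equation}\label{eq:J}
(\Delta_{m+k}-\lambda)Jg=-cD_k^*g,
\end{equation}
where the right side is extended by zero from $G_k^\circ$ to $G_{m+k}^\circ$.

\begin{theorem}\label{thm:eigenspace}
For $\lambda\in\Lambda_m$ and $k\geq0$ we have $\ker(\Delta_{m+k}-\lambda)=J(\ker D_k^*)$. The dimension of this space is the number $S_k$ of $a$-components of $G_k$ that are not loops.
\end{theorem}

\begin{proof}
By~\eqref{eq:J} the eigenspace contains $J(\ker D_k^*)$. The two spaces have the same dimension by~\eqref{eq:kernels} and Lemma~\ref{lem:key} with $p=0$. Finally, $D_k^*g=0$ means that $g$ vanishes on loops and takes opposite values on consecutive $a$-edges. By (G3) this leaves one free parameter on each $a$-component other than a loop.
\end{proof}

\section{The KNS spectral measure}\label{sec:KNS}

Following~\cite{GZ3,BGJRT}, the KNS spectral measure is the weak limit of the normalized eigenvalue counting measures of the $L_n$. To find it we need only count. By (G2), $N_k=N_{k-1}+2N_{k-2}$ with $N_0=N_1=1$, so $N_k=\frac13(2^{k+1}+(-1)^k)$. Also $(S_0,S_1,S_2)=(1,0,1)$, and the rule $\sigma$ and (G3) give
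\begin{equation}\label{eq:counts}
|G_n^\circ|=N_0+\dots+N_{n-1},\qquad S_k=S_{k-2}+N_{k-3}\quad(k\geq3).
\end{equation}
Consequently $|G_n^\circ|\sim\frac23\,2^n$ and $S_k\sim\frac19\,2^k$. By Theorem~\ref{thm:eigenspace}, the normalized eigenvalue counting measure of $\Delta_n$ is
\[
\chi_n=\sum_{m=1}^n\sum_{\lambda\in\Lambda_m}\frac{S_{n-m}}{|G_n^\circ|}\,\delta_\lambda.
\]

\begin{theorem}\label{thm:KNS}
The KNS spectral measure exists and equals $\chi=\frac16\sum_{m\geq1}2^{-m}\sum_{\lambda\in\Lambda_m}\delta_\lambda$. In particular its set of atoms is $\Lambda$ and its support is $\Sigma$.
\end{theorem}

\begin{proof}
The weight $S_{n-m}/|G_n^\circ|$ tends to $\frac16 2^{-m}$ as $n\to\infty$, and is at most $C2^{-m}$ for an absolute constant $C$. Each $\chi_n$ has mass one, so Fatou's lemma gives $\sum_m2^{-m}|\Lambda_m|\leq6$. Dominated convergence now shows that $\chi_n\to\chi$ in total variation. By Cauchy interlacing, the numbers of eigenvalues of $L_n$ and of $\Delta_n$ in any half-line differ by at most $2$, so the measures for $L_n$ have the same weak limit.
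\end{proof}

The next consequence is not needed later. It says that $O(|\log\epsilon|)$ levels carry all but $\epsilon$ of the spectral mass.

\begin{corollary}
There are $C'$ and $\theta<1$ such that $\chi_n(\Lambda_1\cup\dots\cup\Lambda_m)\geq1-C'\theta^m$ for all $m,n\geq1$.
\end{corollary}

\begin{proof}
Let $N(x)=\sum N_kx^k=(1-x-2x^2)^{-1}$. By~\eqref{eq:counts}, the generating functions of $|G_n^\circ|$ and $S_k$ are $xN(x)/(1-x)$ and $(1+x^3N(x))/(1-x^2)$. Since $\sum_{m\leq n}|\Lambda_m|S_{n-m}=|G_n^\circ|$, their quotient is
\[
\sum_{m\geq1}|\Lambda_m|x^m=\frac{x(1+x)}{1-x-2x^2+x^3}.
\]
The denominator changes sign on each of $(-1,-\frac12)$, $(\frac12,1)$ and $(1,3)$, so the radius of convergence exceeds $\frac12$. Hence $\sum_{j>m}C2^{-j}|\Lambda_j|$ decays geometrically in $m$.
\end{proof}

\section{Gaps and Cantor structure}\label{sec:cantor}

\begin{theorem}\label{thm:gaps}
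Each $\lambda\in\Lambda_m$ is an endpoint of a gap. Moreover, for every $j\geq1$ the matrix $\Delta_{m+2j}$ has an eigenvalue $\lambda_j$ with $0<|\lambda_j-\lambda|\leq\pi2^{-j}$. These eigenvalues therefore accumulate at $\lambda$ from the side opposite to the gap.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:schur}, $p_m$ vanishes and changes sign at $\lambda$, while $q_m$ and $r_m$ are continuous and non-zero there. So there is an open interval $I\subset U_m$ with endpoint $\lambda$ on which $p_mr_m<0$ and $|p_m/r_m|+(p_m/q_m)^2<1$. By Lemma~\ref{lem:key} and~\eqref{eq:kernels}, $I$ contains no eigenvalue of $\Delta_n$ for $n\geq m$. It contains none for $n<m$ because $I\subset U_m$. Thus $I$ is a gap.

Now put $k=2j$ and $l=2^j$, and let $x_0,\dots,x_l$ be the vertices of the path of $a$-edges in (G3). Set $\varphi(x_i)=(-1)^i\sin(\pi i/l)$, and $\varphi=0$ on the rest of $G_k$. Since the path is an entire $a$-component,
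\[
D_k^*D_k\varphi=(2+A_k)\varphi=s^2\varphi,\qquad\text{where } 0<s=2\sin\frac{\pi}{2l}\leq\pi2^{-j}.
\]
Hence $g=D_k\varphi$ is non-zero, is orthogonal to $\ker D_k^*$, and satisfies $\|D_k^*g\|=s\|g\|$. By Theorem~\ref{thm:eigenspace} and~\eqref{eq:J},
\[
Jg\perp\ker(\Delta_{m+k}-\lambda)\qquad\text{and}\qquad\|(\Delta_{m+k}-\lambda)Jg\|\leq s\|Jg\|.
\]
Expanding $Jg$ in eigenfunctions of $\Delta_{m+k}$, we find an eigenvalue other than $\lambda$ within distance $s$ of $\lambda$.
\end{proof}

\begin{corollary}\label{cor:cantor}
The support $\Sigma$ of the KNS spectral measure is a Cantor set. In particular its complement has infinitely many components.
\end{corollary}

\begin{proof}
The set $\Sigma$ is compact and non-empty. It has no isolated point, because its dense subset $\Lambda$ has none. An open interval contained in $\Sigma$ would contain a point of $\Lambda$ and so would meet a gap, which is impossible.
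\end{proof}

\section{Pure point spectrum on generic blowups}\label{sec:pp}

Suppose that a graph contains a closed cell $G_n$. The cell meets the rest of the graph at a single vertex, so $\Phi_n$ extends by the identity to an automorphism of the whole graph. We say that a function is \emph{odd on the cell} if this automorphism sends it to its negative. Such a function is supported in the interior of the cell.

\begin{lemma}\label{lem:odd}
The space of functions that are odd on a closed cell $G_n$ is spanned by eigenfunctions of $L$ with eigenvalues in $\Lambda$. If $n=m+2$, then every $\lambda\in\Lambda_m$ occurs among these eigenvalues.
\end{lemma}

\begin{proof}
Since $L$ commutes with automorphisms, it preserves this finite-dimensional space, and it acts there as $\Delta_n$. For the second assertion, let $g\in\ker D_2^*$ take the values $1$ and $-1$ on the two edges of the path in $G_2$, and $0$ on the loop. Then $Jg$ is an odd eigenfunction of $\Delta_{m+2}$ with eigenvalue $\lambda$.
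\end{proof}

\begin{theorem}\label{thm:pp}
If $G_\infty$ is a generic blowup, then $\ell^2(G_\infty)$ has an orthonormal basis of finitely supported eigenfunctions of the Laplacian. The set of eigenvalues is $\Lambda$, so each eigenvalue is an atom of the KNS measure and an endpoint of a gap. Every eigenvalue has infinite multiplicity, and the spectrum is the Cantor set $\Sigma$.
\end{theorem}

\begin{proof}
Let $f\in\ell^2(G_\infty)$ be orthogonal to the odd functions on each of the cells $G_{k_i}$ that is closed. Then $f$ is invariant under the reflections of these cells. Fix a vertex $x$. By genericity there are infinitely many $i$ such that
\[
x\in G_{k_{i-1}}^\circ,\qquad k_i-k_{i-1}=2,\qquad k_{i+1}-k_i=1.
\]
For each such $i$ the cell $G_{k_i}$ is closed, and its reflection exchanges $G_{k_{i-1}}$ with the other cell of that size. It therefore sends $x$ to a vertex $x_i\in G_{k_i}^\circ\setminus G_{k_{i-1}}^\circ$. The $x_i$ are distinct and $f(x_i)=f(x)$, so $f\in\ell^2$ forces $f(x)=0$.

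Thus the odd functions span a dense subspace. By Lemma~\ref{lem:odd}, so do countably many finitely supported eigenfunctions with eigenvalues in $\Lambda$. Applying the Gram--Schmidt process for each eigenvalue gives the basis, and there can be no eigenvalue outside $\Lambda$.

By (G2), $G_{m+2+k}$ contains $N_{k-1}$ closed cells $G_{m+2}$ with disjoint interiors, so $G_\infty$ contains arbitrarily many. By Lemma~\ref{lem:odd}, each $\lambda\in\Lambda_m$ is then an eigenvalue of infinite multiplicity. Since there is an eigenbasis, the spectrum is $\overline\Lambda=\Sigma$.
\end{proof}

This completes the proof of the main theorem of~\cite{BGJRT}. We finish by restating it for the group. The generators of the Basilica group act on infinite binary words by
\begin{equation}\label{eq:action}
a(0w)=0b(w),\qquad a(1w)=1w,\qquad b(0w)=1a(w),\qquad b(1w)=0w.
\end{equation}
The orbital Schreier graph $\Gamma_v$ has the orbit of $v$ as its vertex set, with an $a$-edge from each $w$ to $a(w)$ and a $b$-edge from each $w$ to $b(w)$.

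\begin{corollary}\label{cor:schreier}
The Laplacian of every $\Gamma_v$ has spectrum $\Sigma$. If $v$ contains infinitely many zeros, infinitely many ones in even positions and infinitely many ones in odd positions, then $\Gamma_v$ is a generic blowup, so Theorem~\ref{thm:pp} applies to it.
\end{corollary}

\begin{proof}
Let $\tau$ delete the first letter of a word, and let $e(w)$ be the $a$-edge from $a^{-1}(w)$ to $w$. By~\eqref{eq:action} we have $\Gamma_v=\sigma(\Gamma_{\tau v})$, where an old vertex $w$ is renamed $0w$ and the new vertex on $e(w)$ is named $1w$. Hence, for every $n$, the graph $\Gamma_v=\sigma^n(\Gamma_{\tau^nv})$ is made of cells $G_n$ and $G_{n-1}$, with two ends of each kind meeting at every junction. Some cell $G_n$ is closed, because every orbital graph has an $a$-loop. By Lemma~\ref{lem:odd} the spectrum contains $\Sigma$.

Conversely, the distance between the boundary vertices of $G_n$ tends to infinity, since it doubles every two steps. So for fixed $R$ and large $n$, the ball of radius $2R$ about any junction is isomorphic to the ball of that radius about $u$ in $G_{n+1}$, which avoids the boundary. A ball of radius $R$ lies in such a ball or in the interior of a cell, and in either case has a copy in $G_{n+1}^\circ$. It follows that $\|(L-\mu)f\|\geq\dist(\mu,\Sigma)\|f\|$ for all real $\mu$ and all finitely supported $f$. As $L$ is bounded and self-adjoint, its spectrum lies in $\Sigma$.

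For the second assertion, note that $e(1w)$ is the loop in $\sigma(e(w))$, while $e(00w)$ and $e(01w)$ form the path in $\sigma^2(e(w))$. Cut $v$ into blocks $1$, $00$ and $01$, and let $k_i$ be the total length of the first $i$ blocks. The cells $\sigma^{k_i}(e(\tau^{k_i}v))$ are then nested as in Definition~\ref{def:blowup}. If the blocks eventually all had length one, $v$ would have finitely many zeros. If they eventually all had length two, the ones of $v$ would eventually lie in positions of a single parity. So the blowup is generic. All its vertices have degree four, and therefore it is the whole of the connected graph $\Gamma_v$.
\end{proof}

By \cite[Theorem~4.1]{DDMN}, $\Gamma_v$ has one end exactly when $v$ has infinitely many ones in positions of each parity. Corollary~\ref{cor:schreier} thus gives pure point spectrum for all one-ended $\Gamma_v$ other than those with $v$ ending in $111\dotsm$. This is the class treated in~\cite{BGJRT}.

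\end{document}
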